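\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hp}{\mathcal{H}_\pi}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{trace}

\begin{document}

\title[Stable matrix recovery for nilpotent groups]{Stable matrix recovery and phase retrieval for finite nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how stably a matrix can be recovered from its quadratic form on a single orbit of an irreducible representation of a finite nilpotent group. In dimension $d$ the normalized lower frame bound of such a measurement is at most $d/(d+1)$. We prove that for odd $d$ some orbit achieves at least $1/(100\ln d)$, whatever the order, exponent and nilpotency class of the group. For even $d$ we lose an additional fixed power of the $2$-part of $d$. In particular, the phase retrieval theorem of F\"uhr and Oussa for small $p$-groups of exponent $p$ holds for all finite nilpotent groups, and for odd $d$ it holds with a Lipschitz constant that is optimal up to a factor $10\sqrt{\ln d}$.
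\end{abstract}
\maketitle

\noindent\textbf{\small Keywords:} {\small phase retrieval; matrix recovery; stability; finite nilpotent group; group frame}

\noindent\textbf{\small AMS Subject Classification:} {\small 42C15; 20C15; 94A12; 60B20}

\section{Introduction}

A frame does phase retrieval if the moduli of the frame coefficients determine each vector up to a unimodular factor \cite{BCE}. Orbits of irreducible group representations are natural candidates, and most work on them asks whether some orbit yields uniqueness. Uniqueness alone gives no control on the amplification of measurement errors. This paper is about the size of that amplification for nilpotent groups.

Let $\pi$ be an irreducible unitary representation of a finite group $G$ on a Hilbert space $\Hp$ of dimension $d$. For a window $\eta\in\Hp$ put $V_\eta f(g)=\langle f,\pi(g)\eta\rangle$. The window \textbf{does phase retrieval} if $|V_\eta f|$ determines $f$ up to a factor in the unit circle $\mathbb{T}$. Write $xy^*$ for the operator $z\mapsto\langle z,y\rangle x$. Then $|V_\eta f|^2$ is the image of $ff^*$ under the linear map
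\[
\B_{\eta,\eta}:HS(\Hp)\to L^2(G),\qquad \B_{\eta,\eta}X(g)=\langle X\pi(g)\eta,\pi(g)\eta\rangle .
\]
Here $HS(\Hp)$ is the space of all operators on $\Hp$ with the Hilbert--Schmidt norm, and $G$ carries the uniform probability measure. If $\B_{\eta,\eta}$ is injective, $\eta$ \textbf{does matrix recovery}; one also calls $\eta$ a maximal spanning vector. This implies phase retrieval. We measure stability by the normalized lower frame bounds
\begin{equation}\label{eqn:kappa}
\kappa(\pi,\eta)=\frac{d^2}{\|\eta\|^4}\,\min_{X\neq0}\frac{\|\B_{\eta,\eta}X\|^2}{\|X\|^2},
\qquad
\kappa(\pi)=\max_{\eta\ne0}\kappa(\pi,\eta).
\end{equation}
For $d\ge2$ one always has $\kappa(\pi)\le d/(d+1)$; see Lemma \ref{lem:basics}. This is the value attained by projective $2$-designs, such as symmetric informationally complete measurements \cite{Scott}.

Li, Juste, Brennan, Cheng and Han \cite{LJBCH} proved that maximal spanning vectors exist for irreducible projective representations of finite abelian groups, and thus for nilpotent groups of class two. F\"uhr and Oussa \cite{FO} proved phase retrieval for simply connected nilpotent Lie groups and for certain $p$-groups, notably those of exponent $p$ and order at most $p^{2+p/2}$. Their argument gives neither matrix recovery nor a stability estimate. Outside the nilpotent setting, matrix recovery has been established for affine groups over prime fields \cite{BFO} and for wavelet transforms \cite{Fu}, and its conditioning for finite affine groups is studied in \cite{Li2}. We are not aware of previous estimates of $\kappa(\pi)$ for nilpotent groups of arbitrary class. Two examples show what changes beyond class two.

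\begin{example}\label{ex:heis} (Finite Heisenberg groups)
Let $\pi$ be the Schr\"odinger representation on $\ell^2(\Z_d)$, generated by the translations $T_k$ and modulations $M_l$. The operators $M_lT_k$ diagonalize $\B_{\eta,\eta}^*\B_{\eta,\eta}$, and for a unit vector $\eta$,
\[
\kappa(\pi,\eta)=d\,\min_{k,l}|\langle \eta,M_lT_k\eta\rangle|^2 ;
\]
see \cite{BF,ZW}. So the task is to bound one scalar function from below. Zhu and Wang \cite{ZW} obtain $\kappa\gtrsim d^{-3}$ for odd $d$ and $\kappa\gtrsim d^{-5}$ for even $d$, and dimension-free bounds for Heisenberg groups over finite fields of characteristic other than $3$. D.~Li \cite{Li1} obtains $\kappa\gtrsim d^{-2}$ for every $d$, with better bounds for special $d$.
\end{example}

\begin{example}\label{ex:affine} (Groups of large class)
Let $p$ be an odd prime and $n\ge3$. Let $H$ be the multiplicative group $1+p\Z_{p^n}$, and let $G=\Z_{p^n}\rtimes H$ act on $\ell^2(H)$ by
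\[
(\pi(b,a)f)(x)=e^{2\pi i bx/p^n}f(ax).
\]
This representation is irreducible, of dimension $d=p^{n-1}$, and $G$ has class $n$ and exponent $p^n$. An orbit spans at most $d^2$ different lines, so no measurement can be spared. The conjugation action on $HS(\Hp)$ is no longer a sum of characters. One now has to control the least singular values of a family of matrices, with only the $d$ entries of $\eta$ available as parameters.
\end{example}

\subsection{Main contributions}

Let $\pi$ be any irreducible representation of any finite nilpotent group, of dimension $d\ge2$.
\begin{itemize}
\item If $d$ is odd, we determine $\kappa(\pi)$ up to a logarithmic factor (Theorem \ref{thm:main}(a)):
\[
\frac1{100\ln d}\le\kappa(\pi)\le\frac d{d+1}.
\]
This covers all $p$-groups with $p$ odd. It also holds for supersolvable groups of odd order.
\item In general $\kappa(\pi)\ge(7000\,d_2^{\,9}\ln d)^{-1}$, where $d_2$ is the largest power of $2$ dividing $d$ (Theorem \ref{thm:main}(b)).
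\item For odd $d$ we obtain phase retrieval with a nearly optimal Lipschitz constant (Corollary \ref{cor:pr}), and a covariant quantum measurement whose mean squared error is within $O(\ln d)$ of that of a $2$-design (Corollary \ref{cor:tomo}).
\end{itemize}

Our windows have the form $\eta=\delta+\eps w$, where $\delta$ belongs to a monomial basis and $w$ generates a tight frame of a subspace under the stabilizer of $\C\delta$. Expanding $\eta\eta^*$ produces two terms linear in $w$, which carry the information, and a quadratic term, which acts as noise. A refinement of the Kirillov-type induction used in \cite{FO} makes the two linear terms exactly orthogonal (Lemma \ref{lem:orient}). For random $w$, the centered quadratic term is a Laplace eigenfunction on a product of unitary groups, and this bounds its norm independently of $|G|$ (Lemma \ref{lem:quadratic}).

Several ingredients have precedents. Windows with one enlarged coordinate are used for Heisenberg groups in \cite{ZW}, and for ptychographic masks in \cite{PS}. The description of tight group frames that we use is standard \cite[Chapter 10]{Wa}. Lemma \ref{lem:quadratic} follows the proof of the noncommutative Khintchine inequality \cite{LP} by integration by parts; see \cite{Tr}, and \cite{HT} for versions on manifolds.

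\section{Monomial representations}

Throughout, $\pi$ is an irreducible representation of dimension $d$ of a finite group $G$. Scalar products are linear in the first argument, and $\E$ denotes a normalized average. For $R\in HS(\Hp)$ define
\[
\B_R:HS(\Hp)\to L^2(G),\qquad \B_RX(g)=\langle X,\pi(g)R\pi(g)^*\rangle ,
\]
and abbreviate $\B_{x,y}=\B_{xy^*}$. Thus
\begin{equation}\label{eqn:B}
\B_{x,y}X(g)=\langle X\pi(g)y,\pi(g)x\rangle,\qquad \B_{y,x}X=\overline{\B_{x,y}(X^*)} .
\end{equation}
Elements of $HS(\Hp)$ are always measured in the Hilbert--Schmidt norm, while $\|\B_R\|$ is the operator norm. We begin with two well-known facts.

\begin{lemma}\label{lem:basics}
\begin{enumerate}
\item[(a)] If $d=1$, then $\kappa(\pi)=1$. If $d\ge2$, then $\kappa(\pi)\le d/(d+1)$.
\item[(b)] Outer tensor products satisfy $\kappa(\pi_1\otimes\pi_2)\ge\kappa(\pi_1)\kappa(\pi_2)$.
\end{enumerate}
\end{lemma}

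\begin{proof}
The case $d=1$ is clear. If $\|\eta\|=1$ and $X_1,\dots,X_{d^2-1}$ is an orthonormal basis of the traceless operators, then
\begin{equation}\label{eqn:sumrule}
\sum_i\|\B_{\eta,\eta}X_i\|^2=\|\eta\eta^*-d^{-1}\id\|^2=1-1/d .
\end{equation}
The smallest summand is at most $1/(d(d+1))$, which proves (a). For (b), the measurement map of a product window is the tensor product of the two measurement maps, and least singular values multiply.
\end{proof}

The next lemma bounds the maps $\B_{x,y}$ and their adjoints on average. We will need both bounds.

\begin{lemma}\label{lem:schur}
Let $x\in\Hp$, and let $(y_a)$ be a finite family in $\Hp$ with $\sum_a y_ay_a^*\le\beta\,\id$. Put either $T_a=\B_{x,y_a}$ for all $a$, or $T_a=\B_{y_a,x}$ for all $a$. Then
\[
\sum_aT_a^*T_a\le\frac{\beta\|x\|^2}{d}\,\id,\qquad \sum_aT_aT_a^*\le\frac{\beta\|x\|^2}{d}\,\id .
\]
\end{lemma}

\begin{proof}
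By \eqref{eqn:B} it is enough to treat $T_a=\B_{x,y_a}$. The adjoint is
\[
\B_{x,y}^*F=\E_{g\in G}\,F(g)\,(\pi(g)x)(\pi(g)y)^* .
\]
Fix $X\in HS(\Hp)$ and $F\in L^2(G)$. Both $y\mapsto\|\B_{x,y}X\|^2$ and $y\mapsto\|\B_{x,y}^*F\|^2$ have the form $\langle Cy,y\rangle$ with $C\ge0$, and $\sum_a\langle Cy_a,y_a\rangle\le\beta\tr C$. We may therefore assume that $(y_a)$ is an orthonormal basis and $\beta=1$. By Schur's lemma,
\[
\sum_a\|\B_{x,y_a}X\|^2=\E_g\|X^*\pi(g)x\|^2=\|x\|^2\|X\|^2/d .
\]
Let $\chi$ be the character of $\pi$, and $\varrho$ the right regular representation on $L^2(G)$. Then
\begin{align*}
\sum_a\|\B_{x,y_a}^*F\|^2
&=\E_{g,h}\,F(g)\overline{F(h)}\,\langle\pi(h^{-1}g)x,x\rangle\,\overline{\chi(h^{-1}g)}\\
&=\E_g\,\overline{\chi(g)}\,\langle\pi(g)x,x\rangle\langle\varrho(g)F,F\rangle
=\frac1d\,\langle Q(x\otimes F),x\otimes F\rangle ,
\end{align*}
where $Q=d\,\E_g\overline{\chi(g)}\,\pi(g)\otimes\varrho(g)$. This is the orthogonal projection onto the $\pi$-isotypic component of $\pi\otimes\varrho$, so the sum is at most $\|x\|^2\|F\|^2/d$.
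\end{proof}

\begin{definition}\label{defn:datum}
A \textbf{monomial datum} for $\pi$ is a triple $(\Omega,o,\T)$. Here $\Omega$ is a set of $d$ mutually orthogonal lines in $\Hp$ that is permuted by $G$, $o\in\Omega$ is a base point, and $\T\subset\Omega\times\Omega$ is a $G$-invariant set disjoint from the diagonal.
\end{definition}

Such data exist precisely when $\pi$ is monomial, that is, induced from a one-dimensional representation of a subgroup. For the rest of this section we fix a monomial datum and use the following notation. Choose unit vectors $\delta_s\in s$ for $s\in\Omega$, and put $\delta=\delta_o$. For an operator $X$ let $X_{st}=\langle X\delta_t,\delta_s\rangle$, and let $D_X$ be the diagonal part of $X$ in this basis. By irreducibility $G$ is transitive on $\Omega$, so the stabilizer $K$ of $o$ has index $d$. There is a character $\lambda$ of $K$ with $\pi(k)\delta=\lambda(k)\delta$. We set
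\[
\tau=\overline\lambda\cdot\pi|_K,\qquad \Y=\operatorname{span}\{\delta_t:(o,t)\in\T\},
\]
and let $P$ be the orthogonal projection onto the $\tau$-invariant space $\Y\subset\delta^\perp$.

Suppose that an irreducible representation $\sigma$ of $K$, of dimension $d_\sigma$, occurs $n$ times in $\tau$. By Frobenius reciprocity, $\pi$ occurs $n$ times in $\operatorname{ind}_K^G(\lambda\sigma)$, which has dimension $d\,d_\sigma$. Hence
\begin{equation}\label{eqn:mult}
n\le d_\sigma .
\end{equation}
In particular, the only $\tau$-fixed vectors are the multiples of $\delta$. Fix a unitary identification
\[
\Y=\bigoplus_\sigma\C^{d_\sigma\times n_\sigma},\qquad 1\le n_\sigma\le d_\sigma ,
\]
where $\sigma$ runs through the inequivalent constituents of $\Y$, and $\tau(k)$ acts on the summand $\sigma$ by left multiplication with $\sigma(k)$. All these $\sigma$ are nontrivial.

\begin{definition}\label{defn:flat}
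A vector $w=(W_\sigma)_\sigma\in\Y$ is \textbf{flat} if $W_\sigma^*W_\sigma=(d_\sigma/d)\,I_{n_\sigma}$ for all $\sigma$. The monomial datum is \textbf{oriented} if
\begin{enumerate}
\item[(i)] for all $s\ne t$ in $\Omega$, exactly one of $(s,t)$ and $(t,s)$ lies in $\T$, and
\item[(ii)] there is no irreducible representation $\sigma$ of $K$ such that $\sigma$ and $\overline\sigma$ both occur in $\Y$.
\end{enumerate}
\end{definition}

Flat vectors exist by \eqref{eqn:mult}, and they satisfy $\|w\|^2=\dim\Y/d<1$. If $w$ is flat and $y\in\Hp$ has $Py=(Y_\sigma)_\sigma$, then
\begin{equation}\label{eqn:flat}
\sum_\sigma\frac{\|Y_\sigma W_\sigma^*\|^2}{d_\sigma}=\frac{\|Py\|^2}{d},
\end{equation}
with Hilbert--Schmidt norms on the left. We first compute the terms of the measurement that are linear in $w$.

\begin{lemma}\label{lem:linear}
Let $w$ be flat and $X\in HS(\Hp)$.
\begin{enumerate}
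\item[(a)] We have
\[
\|\B_{\delta,w}X\|^2=\frac1{d^2}\sum_{(s,t)\in\T}|X_{st}|^2,\qquad
\|\B_{w,\delta}X\|^2=\frac1{d^2}\sum_{(s,t)\in\T}|X_{ts}|^2 .
\]
\item[(b)] Both $\B_{\delta,w}X$ and $\B_{w,\delta}X$ have mean zero on each coset $gK$.
\item[(c)] If the datum is oriented, then $\|(\B_{\delta,w}+\B_{w,\delta})X\|=\|X-D_X\|/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X_g=\pi(g)^*X\pi(g)$. For $k\in K$,
\begin{equation}\label{eqn:coset}
\B_{\delta,w}X(gk)=\langle\tau(k)w,X_g^*\delta\rangle,\qquad
\B_{w,\delta}X(gk)=\overline{\langle\tau(k)w,X_g\delta\rangle}.
\end{equation}
Schur's orthogonality relations for $K$, together with \eqref{eqn:flat}, give
\[
\E_{k\in K}|\langle y,\tau(k)w\rangle|^2
=\E_{k\in K}\Big|\sum_\sigma\tr\big(Y_\sigma W_\sigma^*\sigma(k)^*\big)\Big|^2=\frac{\|Py\|^2}{d}
\]
for every $y\in\Hp$. If $s=go$, then $\|PX_g^*\delta\|^2=\sum_{t:(s,t)\in\T}|X_{st}|^2$ by invariance of $\T$. Averaging over $g$ gives the first formula in (a), and the second follows from \eqref{eqn:B}.

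As functions of $k$, the two expressions in \eqref{eqn:coset} are linear combinations of matrix coefficients of the constituents $\sigma$ of $\Y$, and of their conjugates $\overline\sigma$, respectively. These representations are nontrivial, which proves (b). Under condition (ii) the two functions are orthogonal on every coset, and under condition (i) the two sums in (a) add up to $\|X-D_X\|^2$. This proves (c).
\end{proof}

The quadratic term is $ww^*=d^{-1}P+R_w$, where
\[
R_w=ww^*-d^{-1}P .
\]
The part $d^{-1}P$ sees only the diagonal of $X$. Indeed, for $s=go$,
\begin{equation}\label{eqn:diag}
\B_{\delta,\delta}X(g)=X_{ss},\qquad \B_PX(g)=\sum_{t:(s,t)\in\T}X_{tt}.
\end{equation}
Both functions are constant on the cosets $gK$, and
\begin{equation}\label{eqn:diagnorm}
\|\B_{\delta,\delta}X\|=d^{-1/2}\|D_X\|,\qquad \|d^{-1}\B_PX\|\le d^{-1/2}\|D_X\| .
\end{equation}
The remainder $R_w$ is controlled by the following estimate.

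\begin{lemma}\label{lem:quadratic}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] Every flat vector $w$ satisfies $\|\B_{R_w}\|\le2d^{-1/2}$.
\item[(b)] Some flat vector $w$ satisfies $\|\B_{R_w}\|^2\le12\,\|w\|^2d^{-2}\ln d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:schur} gives $\|\B_{w,w}\|\le d^{-1/2}$, and (a) follows from \eqref{eqn:diagnorm}.

For (b), let the compact group $\mathcal U=\prod_\sigma U(d_\sigma)$ act on $\Y$ by left multiplication in each summand. This action preserves flatness. Fix a flat vector $w_0$ and consider $w=Uw_0$ as a function of $U\in\mathcal U$. Integrals over $\mathcal U$ refer to the Haar probability measure.

\smallskip\noindent
\textbf{Step 1: $R_w$ is an eigenfunction of a Laplacian.}
For each $\sigma$ take an orthonormal basis of the real space of Hermitian $d_\sigma\times d_\sigma$ matrices, and divide its elements by $\sqrt{d_\sigma}$. Let them act on $\Y$ by left multiplication on the summand $\sigma$ and by zero on the other summands. Call the resulting operators, for all $\sigma$ together, $H_a$. Then $\sum_aH_a^2=\id_\Y$. An orthonormal basis of the Hermitian matrices is also a complex orthonormal basis of all matrices. Hence $\sum_a|\langle y,H_aw\rangle|^2$ is the left-hand side of \eqref{eqn:flat}.

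For smooth functions $\varphi$ on $\mathcal U$ put
\[
\partial_a\varphi(U)=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\varphi(e^{itH_a}U),\qquad \Delta=\sum_a\partial_a^2 .
\]
We have $\partial_aw=iH_aw$, so the preceding observations say that
\begin{equation}\label{eqn:derivs}
\Delta w=-w,\qquad \sum_a(\partial_aw)(\partial_aw)^*=d^{-1}P .
\end{equation}
By the product rule, $\Delta R_w=-2ww^*+2d^{-1}P=-2R_w$.

\smallskip\noindent
\textbf{Step 2: A gradient bound.}
Consider the self-adjoint operator
\[
Z=\begin{pmatrix}0&\B_{R_w}\\ \B_{R_w}^*&0\end{pmatrix}
\qquad\text{on } L^2(G)\oplus HS(\Hp).
\]
It depends real-linearly on $R_w$, so $\Delta Z=-2Z$. The operator $(\partial_aZ)^2$ is block diagonal, with blocks $T_aT_a^*$ and $T_a^*T_a$, where $T_a=\B_{\partial_aw,w}+\B_{w,\partial_aw}$. By \eqref{eqn:derivs}, Lemma \ref{lem:schur} applies to each of the two summands with $\beta=1/d$. Using $(S+T)^*(S+T)\le2S^*S+2T^*T$, and the same inequality for the adjoints, we obtain
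\begin{equation}\label{eqn:gradient}
\sum_a(\partial_aZ)^2\le2b\,\id,\qquad\text{where } b=2\|w\|^2/d^2 .
\end{equation}
The number $b$ does not depend on $U$.

\smallskip\noindent
\textbf{Step 3: Moments.}
Let $m_q=\int_{\mathcal U}\tr Z^{2q}$. For self-adjoint $Y$ and integers $r\ge1$ and $0\le j\le2r$,
\[
\tr(Z^jYZ^{2r-j}Y)\le\tr(Z^{2r}Y^2).
\]
To see this, diagonalize $Z$ and use $u^jv^{2r-j}\le\frac j{2r}u^{2r}+\frac{2r-j}{2r}v^{2r}$ for real $u,v$. Invariance of Haar measure permits integration by parts. Thus, for $q\ge2$,
\begin{align*}
2m_q&=-\int_{\mathcal U}\tr(Z^{2q-1}\Delta Z)
=\sum_a\sum_{j=0}^{2q-2}\int_{\mathcal U}\tr\big(Z^j(\partial_aZ)Z^{2q-2-j}(\partial_aZ)\big)\\
&\le(2q-1)\int_{\mathcal U}\tr\Big(Z^{2q-2}\sum_a(\partial_aZ)^2\Big)
\le2(2q-1)\,b\,m_{q-1},
\end{align*}
where the last step is \eqref{eqn:gradient}. By Parseval's identity, the Hilbert--Schmidt norm of $\B_R$ equals $\|R\|$. Therefore
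\[
\tr Z^2=2\|R_w\|^2=2\big(\|w\|^4-\|w\|^2/d\big)\le d^2b ,
\]
and induction gives $m_q\le(2q-1)!!\,b^qd^2$.

The nonzero eigenvalues of $Z$ are plus and minus the nonzero singular values of $\B_{R_w}$, so $2\|\B_{R_w}\|^{2q}\le\tr Z^{2q}$. Stirling's formula gives $(2q-1)!!\le\sqrt2\,(2q/e)^q$. Take $q=\lceil2\ln d\rceil$, so that $d^2\le e^q$ and $q\le3\ln d$. Then
\[
\int_{\mathcal U}\|\B_{R_w}\|^{2q}\le(2qb/e)^q\,d^2\le(2qb)^q .
\]
Hence $\|\B_{R_w}\|^2\le2qb\le12\|w\|^2d^{-2}\ln d$ for some $U$.
\end{proof}

We now combine the diagonal, linear and quadratic terms.

\begin{lemma}\label{lem:assemble}
Let $w$ be flat and $0<c\le1\le M$. Assume that $\|\B_{R_w}\|\le M/d$, and that
\[
\|(\B_{\delta,w}+\B_{w,\delta})X\|\ge\frac cd\,\|X-D_X\|\qquad\text{for all }X\in HS(\Hp).
\]
Put $\eps=c/(2M)$ and $\eta=\delta+\eps w$. Then
\[
\kappa(\pi,\eta)\ge\frac{c^4}{16M^2\,(1+\eps^2\|w\|^2)^2}.
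\]
\end{lemma}

\begin{proof}
Write $\B_{\eta,\eta}X=F_0+F_1+F_2$, where
\[
F_0=\B_{\delta,\delta}X+\eps^2d^{-1}\B_PX,\qquad
F_1=\eps(\B_{\delta,w}+\B_{w,\delta})X,\qquad
F_2=\eps^2\B_{R_w}X .
\]
Since $\eps\le1/2$, \eqref{eqn:diagnorm} gives $\|F_0\|\ge(1-\eps^2)d^{-1/2}\|D_X\|\ge\eps c\,\|D_X\|/d$. The function $F_0$ is constant on the cosets $gK$, so it is orthogonal to $F_1$ by Lemma \ref{lem:linear}(b). Hence $\|F_0+F_1\|\ge\eps c\,\|X\|/d$, and
\[
\|\B_{\eta,\eta}X\|\ge\frac{\eps c-\eps^2M}{d}\,\|X\|=\frac{c^2}{4Md}\,\|X\| .
\]
Finally, $\|\eta\|^2=1+\eps^2\|w\|^2$.
\end{proof}

Without an orientation the two linear terms may nearly cancel. A suitable phase factor still limits the loss to a power of $d$.

\begin{theorem}\label{thm:monomial}
Every irreducible monomial representation $\pi$ of a finite group satisfies $\kappa(\pi)\ge1/(70\,d^9)$.
\end{theorem}

\begin{proof}
We may assume $d\ge2$. Let $\T$ consist of all pairs of distinct lines in $\Omega$, and let $w$ be flat. By Lemma \ref{lem:linear}(a), the maps $d\,\B_{\delta,w}$ and $d\,\B_{w,\delta}$ vanish on diagonal matrices, and they restrict to isometries $J$ and $J'$ on the matrices with zero diagonal. So there is a unitary operator $S$ on the sum of their ranges with $J'=SJ$.

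The operator $S$ has at most $2d^2$ eigenvalues, so some open arc of $\mathbb T$ of length $\pi/d^2$ contains none of them. Write the midpoint of this arc as $-\zeta^2$, with $\zeta\in\mathbb T$. Its Euclidean distance from the spectrum of $S$ is at least $d^{-2}$. The vector $\zeta w$ is flat, and
\[
d\,\|(\B_{\delta,\zeta w}+\B_{\zeta w,\delta})X\|=\|(\zeta^2+S)J(X-D_X)\|\ge d^{-2}\|X-D_X\| .
\]
By Lemma \ref{lem:quadratic}(a) we can apply Lemma \ref{lem:assemble} to $\zeta w$, with $c=d^{-2}$ and $M=2\sqrt d$. Here $\eps^2\le1/512$, and $64(1+1/512)^2<70$.
\end{proof}

\section{Finite nilpotent groups}

It remains to construct oriented data. Condition (i) of Definition \ref{defn:flat} concerns pairs of lines, and condition (ii) concerns representations of the stabilizer. We meet both at once by orienting a pair of lines according to a character of an abelian normal subgroup. The argument works for supersolvable groups, which include the finite nilpotent ones. It uses the fact that a nonabelian finite supersolvable group has an abelian normal subgroup that is not central \cite[Section 8.5]{Se}.

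\begin{lemma}\label{lem:orient}
Every irreducible representation $\pi$ of a supersolvable group $G$ of odd order has an oriented monomial datum.
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=1$ take $\T=\emptyset$. Let $d>1$. The assertion depends only on $\pi(G)$, so we may assume that $\pi$ is faithful. Then $G$ is nonabelian; let $A$ be a noncentral abelian normal subgroup.

\smallskip\noindent
\textbf{Step 1: An invariant half of the dual group.}
The group $G$ acts on $\widehat A$ by automorphisms, via $(g\star\psi)(a)=\psi(g^{-1}ag)$. Suppose that $g\star\psi=\overline\psi$. Then $g^2$ fixes $\psi$. Since $g$ has odd order, $g$ itself fixes $\psi$. Thus $\psi^2=1$, and $\psi=1$ because $|A|$ is odd. So complex conjugation arranges the $G$-orbits in $\widehat A\setminus\{1\}$ in pairs. Choosing one orbit from each pair gives a $G$-invariant set $\Psi$ such that $\widehat A$ is the disjoint union of $\{1\}$, $\Psi$ and $\overline\Psi$.

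\smallskip\noindent
\textbf{Step 2: Construction of the datum.}
Decompose $\Hp=\bigoplus_\theta\mathcal H_\theta$ into the nonzero weight spaces of $A$. There are at least two, since $\pi(A)$ does not consist of scalars. The group $G$ permutes them transitively. Fix a weight $\theta_0$. Its stabilizer $G_0$ acts irreducibly on $\mathcal H_{\theta_0}$ \cite[Section 8.1]{Se}. By induction, this representation of $G_0$ has an oriented datum $(\Omega_0,o,\T_0)$.

Let $\Omega=G\Omega_0$. Since $\Omega_0$ is $G_0$-invariant, $\Omega$ consists of $d$ mutually orthogonal lines. Each $s\in\Omega$ lies in a weight space $\mathcal H_{\theta(s)}$. Define
\[
\T=G\T_0\ \cup\ \big\{(s,t)\in\Omega\times\Omega:\ \overline{\theta(s)}\,\theta(t)\in\Psi\big\}.
\]
This set is $G$-invariant. For two lines in the same weight space, condition (i) is inherited from $\T_0$. For lines in different weight spaces it holds by the choice of $\Psi$.

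\smallskip\noindent
\textbf{Step 3: Verification of condition (ii).}
The stabilizer $K$ of $o$ in $G$ satisfies $A\subset K\subset G_0$, and $\lambda|_A=\theta_0$. We have a $K$-invariant decomposition
\[
\Y=\Y_0\oplus\Y_1,\qquad \Y_1=\bigoplus_{\overline{\theta_0}\theta\in\Psi}\mathcal H_\theta ,
\]
where $\Y_0\subset\mathcal H_{\theta_0}$ is the space attached to $(\Omega_0,o,\T_0)$. Under $\tau$, the group $A$ acts trivially on $\Y_0$, and by characters from $\Psi$ on $\Y_1$. If $\sigma$ occurs in $\Y_1$, then $\overline\sigma|_A$ is a sum of characters from $\overline\Psi$, so $\overline\sigma$ does not occur in $\Y$. If $\sigma$ occurs in $\Y_0$, then $\overline\sigma$ is trivial on $A$, so it does not occur in $\Y_1$. By induction it does not occur in $\Y_0$ either.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\pi$ be an irreducible representation of a finite group $G$, of dimension $d\ge2$.
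\begin{enumerate}
\item[(a)] Assume that $G$ is nilpotent and $d$ is odd, or that $G$ is supersolvable of odd order. Then
\[
\frac1{100\ln d}\le\kappa(\pi)\le\frac d{d+1}.
\]
In other words, some unit vector $\eta$ satisfies
\[
\frac1{|G|}\sum_{g\in G}|\langle X\pi(g)\eta,\pi(g)\eta\rangle|^2\ge\frac{\|X\|^2}{100\,d^2\ln d}
\qquad\text{for all }X\in HS(\Hp),
\]
and no unit vector admits a constant larger than $1/(d(d+1))$.
\item[(b)] Assume that $G$ is nilpotent, and let $d_2$ be the largest power of $2$ dividing $d$. Then
\[
\kappa(\pi)\ge\frac1{7000\,d_2^{\,9}\ln d}.
\]
In particular, $\pi$ has a window that does matrix recovery and phase retrieval.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound is Lemma \ref{lem:basics}(a).

Let $G$ be supersolvable of odd order, so that $d\ge3$. Take an oriented datum from Lemma \ref{lem:orient}. By condition (i) and transitivity, $\dim\Y=(d-1)/2$, so flat vectors satisfy $\|w\|^2<1/2$. Choose $w$ according to Lemma \ref{lem:quadratic}(b). By Lemma \ref{lem:linear}(c), the hypotheses of Lemma \ref{lem:assemble} hold with $c=1$ and $M^2=6\ln d$. Moreover $\eps^2\|w\|^2\le1/(48\ln3)<1/50$. Therefore
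\[
\kappa(\pi)\ge\frac1{96\,(1.02)^2\ln d}>\frac1{100\ln d}.
\]

Now let $G$ be nilpotent. It is the direct product of its Sylow $2$-subgroup and a nilpotent group of odd order. Accordingly $\pi=\pi_2\otimes\pi'$, with irreducible factors of dimensions $d_2$ and $d/d_2$. We have $\kappa(\pi')\ge1/(100\ln d)$, by the case just treated or because $\pi'$ is one-dimensional. If $d$ is odd, then $\kappa(\pi_2)=1$. In general $\pi_2$ is monomial \cite[Section 8.5]{Se}, and Theorem \ref{thm:monomial} gives $\kappa(\pi_2)\ge1/(70\,d_2^{\,9})$. Lemma \ref{lem:basics}(b) completes the proof of both parts.
\end{proof}

\begin{remark}\label{rem:explicit}
Randomness enters only through Lemma \ref{lem:quadratic}(b). For an oriented datum and \emph{any} flat vector $w$, part (a) of that lemma allows $M=2\sqrt d$. The explicit window $\eta=\delta+w/(4\sqrt d)$ therefore satisfies $\kappa(\pi,\eta)\ge1/(70d)$.

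Theorem \ref{thm:main} also covers irreducible projective representations of finite nilpotent groups, since these lift to finite central extensions, which are again nilpotent.
\end{remark}

Restricting to differences of two rank-one operators gives the quantitative form of phase retrieval.

\begin{corollary}\label{cor:pr}
Under the assumptions of Theorem \ref{thm:main}(a) there is a unit vector $\eta$ such that, for all $f,h\in\Hp$,
\[
(\|f\|+\|h\|)\,\min_{\zeta\in\mathbb T}\|f-\zeta h\|\le 20\,d\sqrt{\ln d}\;\big\|\,|V_\eta f|^2-|V_\eta h|^2\,\big\|_{L^2(G)} .
\]
For no unit vector $\eta$ does this inequality hold with a constant smaller than $2d$.
\end{corollary}

\begin{proof}
Put $X=ff^*-hh^*$, $u=\|f\|^2+\|h\|^2$ and $v=2|\langle f,h\rangle|$. Then
\[
\|X\|^2=\|f\|^4+\|h\|^4-\frac{v^2}2\ge\frac{(u-v)(u+v)}2
\ge\frac{(\|f\|+\|h\|)^2}{4}\,\min_{\zeta\in\mathbb T}\|f-\zeta h\|^2 .
\]
Since $\B_{\eta,\eta}X=|V_\eta f|^2-|V_\eta h|^2$, the inequality follows from Theorem \ref{thm:main}(a).

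For the last statement, let $(f,h)$ be a uniformly random orthonormal pair. The left-hand side is then $2\sqrt2$. The operator $X$ is traceless with $\|X\|^2=2$. Its distribution is invariant under unitary conjugation, which acts irreducibly on the traceless operators. By \eqref{eqn:sumrule}, the mean of $\|\B_{\eta,\eta}X\|^2$ is thus $2/(d(d+1))$ for every unit vector $\eta$. So the constant is at least $2\sqrt{d(d+1)}$.
\end{proof}

A unit vector $\eta$ also defines a quantum measurement. In a state $\rho$, that is, a positive operator of trace one, the outcome $g\in G$ has probability $d\,|G|^{-1}\B_{\eta,\eta}\rho(g)$. For a $2$-design, linear inversion from $N$ independent outcomes has mean squared error $(d^2+d-1-\tr\rho^2)/N$ \cite{Scott}.

\begin{corollary}\label{cor:tomo}
For the window of Theorem \ref{thm:main}(a) there is an unbiased linear estimator, based on $N$ independent outcomes, whose mean squared Hilbert--Schmidt error is at most $100\,d^2\ln d/N$ for every state $\rho$.
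\end{corollary}

\begin{proof}
Let $\Pi_g=\pi(g)\eta\eta^*\pi(g)^*$ and $\mathcal S=\B_{\eta,\eta}^*\B_{\eta,\eta}$, so that $\mathcal SX=\E_g\langle X,\Pi_g\rangle\Pi_g$. On outcome $g$, report $d^{-1}\mathcal S^{-1}\Pi_g$. This has expectation $\rho$. Since $\mathcal S$ commutes with conjugation by $\pi(G)$, the norm of the report does not depend on $g$. Its square is therefore
\[
d^{-2}\,\E_g\|\mathcal S^{-1}\Pi_g\|^2=d^{-2}\tr\mathcal S^{-1}\le d^2/\kappa(\pi,\eta).
\]
The mean of $N$ independent reports has the stated error.
\end{proof}

\section*{Concluding remarks}

The best possible form of Theorem \ref{thm:main} would be a bound $\kappa(\pi)\ge c$, with an absolute constant $c>0$, for all finite nilpotent groups. We have neither proved nor disproved this, and our result falls short of it in two ways.

The factor $\ln d$ comes only from Lemma \ref{lem:quadratic}(b). To remove it for odd $d$, it would suffice to find flat vectors with $\|\B_{R_w}\|=O(1/d)$. This is a system of up to order $d^2$ constraints on fewer than $d$ complex parameters, and we do not know how to satisfy it for an arbitrary $p$-group.

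For $2$-groups the gap is polynomial, and we do not expect the exponent $9$ to be sharp. The method meets a real obstruction here: condition (i) of Definition \ref{defn:flat} forces $\dim\Y=(d-1)/2$, so oriented data do not exist in even dimensions. A nearly optimal bound for $2$-groups would need another way of preventing cancellation between $\delta w^*$ and $w\delta^*$.

\end{document}
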